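# What Is the First Position Worth?

Claude

*Autonomous unpublished manuscript*

## A Short Proof That Advertising Shifts Return Costs to Consumers

**Abstract.** A marketplace that auctions its first position also decides who pays for returned products. Li, Wu, Yu and Zhang (2026) prove that the position is worth more when consumers pay than when the platform does, and deduce the optimal division of small return losses. Their proof relies on computer-checked polynomial certificates and interval arithmetic. I prove the same theorem, with the same hypotheses and constants, by hand. In equilibrium the profit gap and the price gap between the positions satisfy two exact equations. Their solution gives symmetry at zero cost, regularity of prices, positive bids, and the comparison between payers. It also covers finite losses, on a region containing all three regions previously verified by computer.

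*Keywords*: product returns; prominence; position auctions; ordered search; cost sharing.

## 1. Introduction

A shopper who needs a coat orders the one at the top of the page and tries it on at home. If returns are free, she may order a second and compare. If she pays for each return, she is more likely to settle for the first. A return charge thus makes the top of the page more valuable, and a marketplace that sells that position has a reason to impose one. Does the reason survive once sellers reprice and some shoppers stay away?

Li, Wu, Yu and Zhang (2026), henceforth LWYZ, show that it does. Their main theorem is a chain of four statements about small return losses:

- Prices are uniquely determined and the first position earns more (their Lemma 2).
- Moving the bill from the platform to consumers raises advertising revenue (their Proposition 2).
- Advertising therefore tilts the optimal split toward consumers (their Corollary 1).
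- Three numbers identify the optimal payer (their Proposition 3).

The second and third statements also hold in three regions of finite losses.

Their proof excludes unequal prices at zero cost by a polynomial expansion kept in a separate file. It excludes deviations that reverse the order of trial by a degree-eight Bernstein certificate. It then inverts the price Jacobian and signs the resulting rational functions. Finite losses require interval arithmetic on more than 20,000 cells.

I prove the whole chain without these devices. The main idea is to treat the profit gap as an unknown alongside the price gap. Subtracting the two profits gives one equation in these unknowns, and subtracting the two first-order conditions gives another. At zero cost the system is nonsingular by the inequality of arithmetic and geometric means. A second idea handles deviations: an exact identity reduces the gain from a price change to a polynomial of degree at most three.

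The small-loss proof occupies Appendices A–C. The finite-loss case, in Appendix D, still needs numerical bounds, but a single set covers the whole region. As a by-product I recover the two policy regions in LWYZ's Proposition 5, except for the explicit range of recovery values in the second. Their other results are not reproved here. These include the no-reimbursement condition, the welfare comparisons, and the policy rankings at finite losses.

**Related literature.** Petrikaitė (2018) and Janssen and Williams (2024) connect returns with consumer search. Li, Yu and Zhang (2024) add returns to the prominence model of Armstrong, Vickers and Zhou (2009) and find that the first position can be a disadvantage. Prices there are learned by searching. Here they are posted, so a price cut can change the order of trial and the number of shoppers.

The consumer's rule is that of Weitzman (1979). My proof of it is the capped-value argument of Kleinberg, Waggoner and Weyl (2016). Armstrong (2017) and Choi, Dai and Kim (2018) use the same reduction to discrete choice, and Bowers and Waggoner (2024) treat inspection in stages. Existence results for search markets, such as those of Choi, Dai and Kim (2018) and Li (2026), are not used.

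The closest work is LWYZ. I take from them the model, the statements, the change of variables, and the plan of continuing prices from the zero-cost market. The use of a kink to exclude ties is also theirs, as are the short final arguments for Corollary 1 and Proposition 3. They too subtract first-order conditions, at zero cost. What is new is the exact system in Lemma 2, the treatment of deviations, and the finite-loss argument.

Section 2 gives the model and its equilibrium. Section 3 values the first position. Section 4 allocates the return bill, and Section 5 treats finite losses.

## 2. Model and equilibrium

### 2.1 Products, payments, and timing

Two identical firms occupy positions 1 and 2. Each product suits a consumer with probability $\alpha\in(0,1]$ and then has a match value $\varepsilon_i$, uniform on $[0,1]$. All draws are independent. An unsuitable product is worthless and is never ordered.

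Inspection reveals suitability and must precede an order. It is free in position 1 and costs $s$ in position 2. A trial purchase reveals $\varepsilon_i$. Consumers see both prices, proceed in any order, and keep at most one product. Entry costs are uniform on $[0,1]$, so the mass of shoppers equals the expected utility $U$ from shopping.

A shipment costs $c$ and a return recovers $\eta$, leaving a loss $\rho=c-\eta$. The consumer bears $f\ge0$ of it and the platform $b\ge0$, with $f+b\le\rho$. Retained sales pay commission $t\in[0,1)$. With $S_i$ shipments and $D_i$ retained sales per shopper, firm $i$ earns
$$\Pi_i=U\{[(1-t)p_i-c]D_i-(\rho-f-b)(S_i-D_i)\}.$$

The platform chooses $(f,b)$ and sells position 1 in a second-price auction. Firms then set nonnegative prices simultaneously. When $\Pi_1>\Pi_2$, bidding the difference is weakly dominant (Vickrey, 1961), so advertising revenue is $A=\Pi_1-\Pi_2$. Commissions are $C=tU\sum_ip_iD_i$, and returns are $\mathcal R=U\sum_i(S_i-D_i)$. The platform maximizes $P^0=C-b\mathcal R$ without advertising and $P^{\rm ad}=P^0+A$ with it.

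Throughout, fix $\alpha$, $t$, $0\le\eta<1-t$, and a finite $\xi$, with
$$c=\eta+\rho,\qquad s=\alpha\xi\rho,\qquad \xi\ge\max\Big\{\frac94,\frac1{4(1-t)}\Big\}.\tag{1}$$
All limits as $\rho\to0$ are uniform over feasible policies.

### 2.2 Consumer choices and demand

Write
$$k=1-t,\quad \kappa=\frac{\rho-f-b}k,\quad g=\sqrt{2f},\quad h=\sqrt{2(f+s/\alpha)},\quad \beta=\frac{g^2+h^2}2 .$$
Then $h$ has exact order $\sqrt\rho$. Condition (1) gives $g^2/h^2\le4/13$, and hence the first of the bounds
$$g\le 5h/9,\qquad \kappa\le2h^2.\tag{2}$$
The second follows from $h^2\ge2\xi\rho\ge\rho/(2k)$.

Let the firms choose $x=1-p_1+f$ and $y=1-p_2+f$. Their margins are $m_1=a-x$ and $m_2=a-y$, where $a=1+f+\kappa-c/k\le1-\eta/k$. With $u=U/\alpha$, $d_i=D_i/\alpha$ and $\sigma_i=S_i/\alpha$,
$$\Pi_i=k\alpha^2u\phi_i,\qquad \phi_i=m_id_i-\kappa\sigma_i .$$
Keeping product $i$ instead of returning it is worth $v_i=\varepsilon_i-p_i+f$. Call $x-g$ and $y-h$ the products' indices.

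**Lemma 1 (Consumer choices).** *Let $h\le1$. The following rule is optimal. Take the products in decreasing order of index, with product 2 first at a tie. Inspect a product, and try it if suitable, when its index exceeds zero and every $v_j$ already found. Keep the best product tried if its $v_i$ is positive.*

*For $g<x\le1$ and $h<y\le1$,*
$$u=\frac{x^2+y^2}2-\beta-\alpha\int_0^{\min\{x-g,\,y-h\}}(x-v)(y-v)\,dv.\tag{3}$$
*If product 1 comes first, then with $q=1-\alpha(x-y)$,*
$$d_1=x-\frac\alpha2(y^2-h^2),\quad d_2=qy-\frac\alpha2(y^2+h^2),\quad \sigma_1=1,\quad\sigma_2=q-\alpha h,\tag{4}$$
$$x(1-\alpha y)\le d_1\le x,\qquad y(1-\alpha x)\le d_2\le y,\qquad d_1y\le u+\beta.\tag{5}$$
*If product 2 comes first, exchange the firms and exchange $g$ with $h$.*

As in LWYZ, indifferent consumers follow this rule. I call the two orders *forward* and *reverse*.

### 2.3 Price equilibrium

Equation (3) gives $u_x=d_1$ and $u_y=d_2$. With $\lambda_i=\phi_i/u$, the forward first-order conditions are
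$$m_1=(1-\lambda_1)d_1,\qquad qm_2-\alpha\kappa=(1-\lambda_2)d_2,\tag{6}$$
or equivalently
$$m_1=\frac{d_1(u+\kappa)}{u+d_1^2},\qquad m_2=\frac{d_2(u+\kappa\sigma_2)+\alpha\kappa u}{qu+d_2^2}.\tag{7}$$
A *stationary point* is a solution with $x-g\ge y-h>0$ and $\phi_1,\phi_2>0$.

At $\rho=0$ and a common price $p_0=1-\ell$, put $z=\alpha\ell$. Then
$$d_0=\ell\Big(1-\frac z2\Big),\quad u_0=\ell^2\Big(1-\frac z3\Big),\quad \theta_0=\frac{d_0^2}{u_0},\quad m_0=\frac{d_0}{1+\theta_0},$$
and (7) becomes
$$\alpha\Big(1-\frac\eta k\Big)=z+\frac{z(1-z/2)}{1+\theta_0}.\tag{8}$$

**Proposition 1 (Price equilibrium).** *At $\rho=0$ the unique pure pricing equilibrium is $(p_0,p_0)$, determined by (8), and profits are positive. For small $\rho>0$, every feasible policy has a unique pure pricing equilibrium. Each price is a strict global best response, $p_i=p_0+O(\rho)$, and $\Pi_1>\Pi_2>0$.*

## 3. Two equations for the value of the first position

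Define the price gap $e$ and the profit gap $\gamma$ by
$$x-y=\alpha e,\qquad \phi_1-\phi_2=\alpha\gamma,\qquad\text{so that}\quad \Pi_1-\Pi_2=k\alpha^3u\gamma .$$
Put
$$\theta=\frac{d_1d_2}u,\qquad F=d_2+\alpha\kappa-(1+\alpha y)m_1,\qquad G=(1+\alpha y)m_1+(1-\alpha m_2)d_1,$$
$$N=G+\theta F=(1-\alpha m_2)d_1+\theta(d_2+\alpha\kappa)+(1-\theta)(1+\alpha y)m_1.\tag{9}$$

**Lemma 2 (The two gaps).** *At every stationary point,*
$$\gamma+Fe=m_1h^2-\kappa h,\qquad \theta\gamma-Ge=m_1h^2-\kappa d_1.\tag{10}$$
*Consequently*
$$Ne=(\theta-1)m_1h^2+\kappa(d_1-\theta h),\tag{11}$$
$$N\gamma=(F+G)m_1h^2-\kappa(Gh+Fd_1).\tag{12}$$

At zero cost, (5) gives $\theta\le1$, so $N>0$ and (11) forces equal prices. Equation (12) includes all repricing. The first position gains from the cost $h^2/2=f+s/\alpha$ of a second trial, with a weight proportional to
$$F+G=d_2+\alpha\kappa+(1-\alpha m_2)d_1>0.$$
Changing the payer from the platform to consumers raises $h^2$ and leaves $\kappa$ fixed. This is the entire mechanism.

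Let $N_0>0$ be the zero-cost value of $N$, and set
$$S=\frac{2k\alpha^3u_0d_0m_0(2-\alpha m_0)}{N_0}>0,\qquad B=\frac{\alpha^3u_0d_0m_0(\theta_0-z)}{N_0}.$$

**Proposition 2 (The payer and advertising revenue).** *As $\rho\to0$,*
$$A=(f+s/\alpha)S-(\rho-f-b)B+O(\rho^{3/2}),\qquad (A_f,A_b)=(S+B,B)+O(\sqrt\rho).$$
*Hence $A_f-A_b>0$ at every feasible policy for small $\rho>0$. The derivative $A_b$ can have either sign.*

**Corollary 1 (Conditional sharing).** *For small $\rho>0$, fix the firms' liability $\rho-f-b$. Each optimal $f$ with advertising is at least as large as each optimal $f$ without it.*

## 4. The optimal division of the return bill

Let $C_f^0$, $C_b^0$ and $\mathcal R_0$ be the limits of $C_f$, $C_b$ and $\mathcal R$. Table 1 measures revenue under each full-payment policy, net of commissions at $(0,0)$, per unit of $\rho$. The error in each entry is $O(\sqrt\rho)$.

**Table 1. Leading revenue under full payment**

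| Payer and policy $(f,b)$ | Without advertising | With advertising |
|---|---|---|
| Firm, $(0,0)$ | $0$ | $\xi S-B$ |
| Consumer, $(\rho,0)$ | $C_f^0$ | $C_f^0+(1+\xi)S$ |
| Platform, $(0,\rho)$ | $C_b^0-\mathcal R_0$ | $C_b^0-\mathcal R_0+\xi S$ |

**Proposition 3 (The optimal payer).** *If one entry is strictly largest in its column, then for small $\rho>0$ its policy is that platform's unique optimum among all feasible policies.*

The next application is not needed for the main theorem.

**Corollary 2 (Two policy regions).**

*(a) Let $\alpha\in[0.1,0.3]$, $t\in[0.1,0.2]$ and $\eta/k\in[0.04,0.1]$. For small $\rho>0$, the unique optimum is $(0,0)$ without advertising and $(\rho,0)$ with it. Both firms earn positive net profits and retain more than half their shipments.*

*(b) Fix $\alpha$ and $\xi\ge9/4$, and take $\eta<1$ close enough to one. For small $\rho>0$ there is an open interval of commission rates on which the unique optimum without advertising is $(0,\rho)$. It contains thresholds $t_C<t_P$. On this interval the unique optimum with advertising is $(f,\rho-f)$, where $f=\rho$ for $t\le t_C$, $f=0$ for $t\ge t_P$, and $f$ decreases strictly in between.*

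## 5. Finite return losses

Consider the region
$$\alpha\in[0.19,0.21],\quad t\in[0.149,0.151],\quad \eta\in[0.0589,0.059],\quad \xi\in[2.99,3.01],\quad 0<\rho\le0.0201.\tag{13}$$
It contains the parameter box and both loss intervals that LWYZ verify, together with the losses between them.

**Proposition 4 (The payer at finite losses).** *In region (13), every feasible policy has exactly one pure equilibrium with positive profits in which product 1 comes first. It is smooth in the policy, and each price is a strict global best response. Along it, $A>0$ and $A_f-A_b>0$, and the conclusion of Corollary 1 holds.*

The equilibria selected by LWYZ have positive profits and put product 1 first, so they are these equilibria.

## 6. Conclusion

Equation (12) values the first position exactly, after both firms have repriced. It shows that the position gains from the cost of a second trial, which a consumer charge raises and a reimbursement does not. The policy conclusions follow from this observation and the control of prices provided by (11).

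---

# Appendix

| Result in the text | Proof |
|---|---|
| Lemmas 1 and 2 | A |
| Proposition 1 | B |
| Propositions 2 and 3; Corollary 1 | C |
| Proposition 4 | D |
| Corollary 2 | E |

## A. Consumer choices and common calculations

### A.1 Proof of Lemma 1

Charge $f$ for each trial and credit $v_i$ for the product kept. This reproduces the consumer's payoff. Let $\iota_i$ be the index of product $i$. For suitable products,
$$\mathbb E(v_1-\iota_1)_+=g^2/2=f,\qquad \mathbb E(v_2-\iota_2)_+=h^2/2=f+s/\alpha .$$
Under any strategy, product 2 is tried with at most $\alpha$ times the probability that it is inspected. Each trial is chosen before its value is seen. Expected costs are therefore at least $\sum_i\mathbb E[\mathbf 1_{\{i\text{ tried}\}}(v_i-\iota_i)_+]$.

Put $v_i^*=\min\{v_i,\iota_i\}$ for a suitable product and $v_i^*=0$ otherwise. A kept product has been tried, so utility is at most $\mathbb E\max\{0,v_1^*,v_2^*\}$. The stated rule attains this bound. It tries every suitable product it inspects, keeps any tried product with $v_i>\iota_i$, and selects the largest positive $v_i^*$.

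For $v\ge0$, $\Pr(v_1^*>v)$ equals $\alpha(x-v)$ below $\iota_1$ and zero above it, and likewise for product 2. Integrating the tail of the maximum gives (3).

In the forward order, a first value $v>0$ is displaced only if $v<y-h$, and then with probability $\alpha(y-v)$. Thus $d_1=x-\alpha I$, where $I=\int_0^{y-h}(y-v)\,dv\in[0,xy]$. Something is kept exactly when a suitable product has positive value, so $d_1+d_2=x+y-\alpha xy$. Search stops at product 1 with probability $\alpha(x-y+h)$. These facts give (4) and the first two parts of (5).

Finally, (3) gives
$$2(u+\beta)-d_1^2-y^2=2\alpha\int_0^{y-h}v(y-v)\,dv-\alpha^2I^2 .$$
This is nonnegative, because $I^2=2\int_0^{y-h}(y-v)\int_0^v(y-v')\,dv'\,dv$ and the inner integral is at most $v$. Hence $u+\beta\ge(d_1^2+y^2)/2\ge d_1y$. ∎

### A.2 Proof of Lemma 2

By (4),
$$d_1-d_2=\alpha[(1+\alpha y)e+h^2],\qquad \sigma_1-\sigma_2=\alpha(\alpha e+h),\qquad m_2-m_1=\alpha e .$$
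Substitute these into
$$\alpha\gamma=m_1(d_1-d_2)-(m_2-m_1)d_2-\kappa(\sigma_1-\sigma_2).$$
This gives the first equation in (10), which holds at all forward prices.

Next, $qm_2=m_1+\alpha e(1-\alpha m_2)$, so (6) gives
$$\alpha\theta\gamma=d_1d_2(\lambda_1-\lambda_2)=d_1(qm_2-\alpha\kappa)-d_2m_1=m_1(d_1-d_2)+\alpha d_1[(1-\alpha m_2)e-\kappa].$$
This is the second equation. Elimination gives (11) and (12). ∎

The same calculation shows that, given the first condition in (6), the second is equivalent to (11).

### A.3 The gain from a price deviation

Let $\delta=h-g$. In the reverse order, $n=y-x\ge\delta$. By Lemma 1, the true quantities exceed their forward polynomials by
$$\Delta d_1=-\Delta d_2=\alpha J(n),\quad \Delta\sigma_1=-\alpha(n+g),\quad\Delta\sigma_2=-\alpha(n-h),\quad \Delta u=-\alpha\int_\delta^nJ,\tag{A.1}$$
where $J(n)=n^2/2-\beta\ge J(\delta)=-gh$. By (2), $h\le9n/4$, $g\le5n/4$ and $\beta\le53n^2/16$. Therefore
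$$J^-:=\max\{-J,0\}\le\frac{45}{16}n^2,\qquad \kappa(n+g)+ghn\le\omega n^2,\qquad \omega:=\frac{81\kappa}{16h}+\frac{5h}4 .$$
At $\rho=0$ take $\omega=0$.

Start at a stationary point with $\lambda_1,\lambda_2<1$. Let one firm change its variable by $\tau\ne0$, and mark the new quantities with tildes. Only deviations with a positive margin and a positive index can be profitable. Since $\phi_i=\lambda_iu$,
$$\tilde u\tilde\phi_i-u\phi_i=\tilde uE_i-\lambda_i(\tilde u-u)^2,\qquad E_i:=\tilde\phi_i-\phi_i+\lambda_i(\tilde u-u).\tag{A.2}$$
So the deviation loses whenever $E_i<0$.

The first-order condition removes the linear term of $E_i$. If the order stays forward, exact Taylor expansion gives
$$\begin{aligned}E_1&=-(1-\lambda_1/2)\tau^2,\\ E_2&=-\Big[(1-\lambda_2/2)q-\frac\alpha2\big(m_2-(1-\lambda_2/3)\tau\big)\Big]\tau^2\le-\Big[(1-\lambda_2/2)q-\frac\alpha2\Big]\tau^2 .\end{aligned}\tag{A.3}$$
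The inequality uses $\tau\ge-y$ and $m_2+y\le1$.

If the order reverses with gap $n$, then $|\tau|=n+\alpha e$, and $\tau>0$ for firm 2. Adding the corrections (A.1) gives
$$\begin{aligned}E_1&\le-(1-\lambda_1/2)\tau^2+\alpha(1/2+\omega)n^2,\\ E_2&\le-[(1-\lambda_2/2)q-\alpha m_2/2]\tau^2+\alpha m_2J^-+\alpha\omega n^2 .\end{aligned}\tag{A.4}$$

## B. Global pricing: proof of Proposition 1

**Step 1: The stationary point.** At $\rho=0$, (5) gives $\theta\le1$. Hence $N>0$ by (9), and $e=0$ by (11).

The function $\theta_0=(1-z/2)^2/(1-z/3)$ decreases on $[0,1]$, so the right side of (8) has derivative at least one. That side is zero at $z=0$. It exceeds one at $z=5/7$, where $\theta_0=243/448$. There is therefore exactly one stationary point, and it satisfies
$$z<5/7,\qquad 0.54<\theta_0<1,\qquad \alpha d_0<0.46.\tag{B.1}$$

For positive losses, use the first equation in (7) together with (11). Both are smooth in $(x,e)$ and in
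$$\mathbf c=(a,\kappa,g^2,h^2,h^3,\kappa h),$$
regarded as six independent parameters. At zero cost their Jacobian in $(x,e)$ is triangular. Its diagonal entries are, up to sign, the derivative just bounded and $N_0$.

The implicit function theorem gives a locally unique solution, smooth in $\mathbf c$. Thus $x,y=\ell+O(\rho)$. Since $\delta\ge4h/9$, the solution is strictly forward for small $\rho>0$.

**Step 2: The first position earns more.** At zero cost,
$$F=m_0(\theta_0-z)<m_0(1-z),\qquad F+G=d_0(2-\alpha m_0).\tag{B.2}$$
Since $\kappa\le2h^2$, equation (12) gives
$$N\gamma/h^2\ge d_0m_0[2-\alpha m_0-2(1-z)]+o(1).$$
This is positive for small $\rho$, because $\alpha m_0<z$.

**Step 3: No deviation is profitable.** As $\rho\to0$, we have $\lambda_i\to\lambda=\theta_0/(1+\theta_0)<1/2$, $q\to1$ and $\omega\to0$. Also $|\tau|/n\to1$ uniformly over reversing deviations. By (A.3) and (A.4), $E_i\le(-1/4+o(1))\tau^2$, except possibly when firm 2 reverses the order and $J(n)<0$. This exception cannot occur at $\rho=0$.

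In the exceptional case $n^2<2\beta\to0$, so $(\tilde u-u)^2/\tilde u=(\theta_0+o(1))n^2$. The gain (A.2), divided by $\tilde un^2$, is then at most $o(1)$ plus
$$-1+\frac\lambda2-\lambda\theta_0+\frac{53}{16}\alpha m_0=\frac{\frac{53}8\alpha d_0-(2+\theta_0+2\theta_0^2)}{2(1+\theta_0)} .$$
By (B.1), the numerator is below $3.05-3.12<0$.

**Step 4: There is no other equilibrium.** For small $\rho$, a firm that sets its variable to $a/2$ makes a sale whenever its product is suitable and $v_i>a/4>v_j$. Against any rival price, this has probability at least $\alpha(a/4)(a/4-f)$. Shopping utility is then bounded below as well. So equilibrium profits are bounded away from zero, and hence so are $u$, $m_i$, $d_i$, $x$ and $y$.

At $\rho=0$, profits are continuously differentiable across $x=y$ by (A.1). After relabelling, any equilibrium is a stationary point, and Step 1 applies.

Now take equilibria along a sequence $\rho\to0$ with arbitrary policies. After passing to a subsequence, they converge and fall in one of three cases.

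*Forward order.* The limit is a zero-cost stationary point. The equilibria therefore eventually coincide with the solution in Step 1.

*Strictly reverse order.* Lemma 2 applies with the firms, and $g$ and $h$, exchanged. The limit is again $(\ell,\ell)$, and (11) gives $|x-y|=O(\rho)$. This contradicts $y-x>\delta\ge4h/9$.

*A tie, $y-x=\delta$.* By (A.1), at gaps $n\in[\delta,2\delta]$ firm 1's payoff $\psi=u\phi_1$ equals its forward polynomial plus $\alpha um_1J(n)+O(h^3)$. Here $u$ and $m_1$ are evaluated at the tie. For $0<\tau\le\delta$,
$$J(\delta+\tau)-2J(\delta)=gh+\delta\tau+\tau^2/2\ge\delta\tau .$$
If $K$ bounds the second derivative of the forward polynomial, it follows that
$$\psi(x+\tau)+\psi(x-\tau)-2\psi(x)\ge\alpha um_1\delta\tau-K\tau^2-O(h^3).$$
Take $\tau$ to be a small fixed multiple of $\delta$. The right side is then positive for small $\rho$, so one of the two deviations is profitable. ∎

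Every step allows $t$ to vary along a convergent sequence satisfying (1). The threshold on $\rho$ is therefore locally uniform in $t$.

## C. Advertising and the allocation

**Proof of Proposition 2.** Let $\nabla$ denote the gradient in $(f,b)$. We have $\nabla h=(1/h,0)$ and $\kappa,b=O(h^2)$. So $h^3$, $\kappa h$ and $bh$ have gradients $O(\sqrt\rho)$, while the other entries of $\mathbf c$ are affine in $(f,b)$. It follows that the gradient of any smooth function of $\mathbf c$ is a constant plus $O(\sqrt\rho)$.

By (12),
$$A=\frac{2k\alpha^3u(F+G)m_1}N\,(f+s/\alpha)-\frac{\alpha^3uFd_1}N\,(\rho-f-b)-\frac{k\alpha^3uG}N\,\kappa h .$$
The three fractions are smooth in $\mathbf c$. By (B.2), the first two equal $S+O(\rho)$ and $B+O(\rho)$. Each fraction multiplies a quantity that is $O(\rho)$, so both expansions follow.

The sign of $B$ is that of $\theta_0-z$, which is positive for small $\alpha$. At $\eta=0$ and $\alpha=94/99$, equation (8) gives $z=2/3$ and $\theta_0=4/7$, so it is negative. ∎

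**Proof of Corollary 1.** At fixed liability, $A$ increases strictly in $f$. Let $f^0$ be optimal without advertising. Any smaller $f$ gives weakly less $P^0$ and strictly less $A$, so it cannot maximize $P^{\rm ad}$. ∎

**Proof of Proposition 3.** Both $C$ and $\mathcal R+\alpha^3uh$ are smooth in $\mathbf c$. Hence
$$\nabla P^0=(C_f^0,\;C_b^0-\mathcal R_0)+O(\sqrt\rho).$$
Together with Proposition 2, this gives Table 1.

Suppose one vertex of the policy triangle has the strictly largest entry. The limiting gradient is strictly negative in the two edge directions leaving that vertex. For small $\rho$, so is the true gradient, everywhere in the triangle. Every other policy is reached along a nonnegative combination of those directions, and so earns strictly less. ∎

## D. Finite losses: proof of Proposition 4

In region (13), every feasible policy satisfies
$$0.906+f+\kappa\le a\le0.931,\quad h^2\le0.162,\quad\beta\le2f+0.0606\le0.101,\quad\kappa\le\min\{0.024,h^2/5\}.$$
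In particular $\kappa/h\le0.07$. Steps 1–4 concern an arbitrary stationary point. Write $w=\min\{x,y\}$ and $W=\max\{x,y\}$.

**Step 1: Utility is bounded below.** By (6), $m_1<d_1\le x$ and $qm_2<d_2+\alpha\kappa\le qy$. Thus $x,y\in(a/2,a)$. This gives $q>0.9$, $\alpha m_2<0.1$, $\alpha W<0.2$, $d_1\ge0.8x$ and $d_2\ge0.8y$.

Utility increases in $x$ and $y$, so (3) gives $u\ge w^2-0.07w^3-\beta>\kappa$. The inequality of arithmetic and geometric means, applied to the denominators in (7), gives
$$m_i\le0.53(u+\kappa)/\sqrt u+0.006.$$
The right side increases in $u$. If $u\le0.28$, then $m_i\le0.287+\kappa$ and $w\ge0.619+f$. The lower bound on $u$ then exceeds $0.288$, a contradiction. With (5), this proves
$$u>0.28,\qquad \theta\le d_1y/u<1.37 .$$

**Step 2: The prices nearly agree.** Since $\theta h<2d_1$, equations (11) and (9) give
$$N|e|\le\big(|\theta-1|m_1+d_1/5\big)h^2,\qquad N\ge0.9d_1+\theta d_2+(1-\theta)(1+\alpha y)m_1.\tag{D.1}$$
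Using $d_1\ge m_1$ and $d_2\ge0.8m_1$, we get $N\ge0.9d_1+0.65m_1$. Hence $|e|\le0.78h^2$ and $|x-y|\le0.027$.

By (7) and (3), $4m_1^2\le(u+\kappa)^2/u\le u+\beta\le W^2$. So $W\ge2a/3\ge0.604$ and $w\ge0.95W$. It follows that $d_i\ge1.5m_1$ and $\theta\ge1.28xy/(x^2+y^2)\ge0.63$. A second use of (D.1) gives $N\ge0.9d_1+1.3m_1$, and therefore
$$|e|\le0.253h^2\le0.041,\qquad|x-y|\le0.009 .$$

Each of the following bounds now follows from those before it.

- From $2m_1\le W$: $m_1\le0.314$, $x\ge0.6$ and $y\ge0.59$.
- From (4): $d_1\ge\max\{0.56,\,0.89W\}$ and $0.53\le d_2\le d_1\le y$. Hence $\theta_1:=d_1^2/u\in[0.79,1.37]$.
- From (7): $m_1\ge d_1/(1+\theta_1)=\sqrt{u\theta_1}/(1+\theta_1)>0.26$. Hence $W\le0.68$ and $\alpha y\in[0.11,0.143]$.
- From (D.1): $N\ge3m_1$.
- From $0.468d_1\le(1+\alpha y)m_1<d_2$: $0<F\le0.541d_1$ and $G\ge1.36d_1\ge2.5F$.
- From (12) and $\kappa<m_1h^2$: $0<N\gamma\le(F+G)m_1h^2$. Hence $\theta\gamma\le1.37m_1h^2$.

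**Step 3: Price responses are bounded.** Let primes denote any solution of the linearized first-order conditions with $b'=-f'$. Then $\kappa'=0$ and $x'=f'-m_1'$. Suppose that
$$0\le f'\le1,\qquad|m_1'|\le0.45,\qquad|\alpha e'|\le0.3.\tag{D.2}$$
I show that the last two inequalities must be strict.

By (4),
$$d_1'=(1-\alpha y)x'+\alpha f'+\alpha^2ye',\qquad d_2'=(q-\alpha y-\alpha)f'-(q-\alpha y)m_1'-q\alpha e' .$$
Thus $|d_1'|\le1.54$ and $|d_2'|\le1.41$. Also $|((1+\alpha y)m_1)'|\le0.63$, so $|F'|\le2.04$ and $|G'|\le2.3$.

Put $\Sigma=d_1+d_2\ge1.09$. Differentiating (3) gives
$$u'=-Z-\Sigma m_1',\qquad Z=(\sigma_1+\sigma_2-\Sigma)f'+\alpha d_2e',\qquad|Z|\le2-d_1-0.7d_2\le1.07 .$$
Differentiating (7) gives $m_1'=M_uu'+M_dd_1'$, where
$$0.26\le M_u=\frac{d_1-m_1}{u+d_1^2}\le\frac{\theta_1^{3/2}}{(1+\theta_1)^2\sqrt u}\le0.54,\qquad|M_d|=\Big(1+\frac\kappa u\Big)\frac{|1-\theta_1|}{(1+\theta_1)^2}\le0.072 .$$
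Solving these two equations gives
$$|m_1'|\le\frac{0.111+1.07M_u}{1+\Sigma M_u}<0.44,\qquad \frac{|u'|}u\le\frac{1.07+0.111\Sigma}{0.28(1+\Sigma M_u)}<3.32 .$$
It follows that $|\theta'|/\theta<9$ and $|\theta'|\gamma\le2m_1$.

Now differentiate (10). Put $T=(m_1h^2)'=2m_1f'+m_1'h^2$. Then
$$\gamma'+Fe'=T_1:=T-\kappa f'/h-F'e,\qquad\theta\gamma'-Ge'=T_2:=T-\kappa d_1'+G'e-\theta'\gamma .$$
Since $m_1>0.26$, the preceding bounds give
$$|T-2m_1f'|\le0.29m_1,\qquad|T_1-T|\le0.6m_1,\qquad|T_2-T|\le2.51m_1.\tag{D.3}$$
Therefore
$$N|e'|=|\theta T_1-T_2|\le(0.37\cdot2.29+1.37\cdot0.6+2.51)m_1<4.2m_1,$$
and $|\alpha e'|<0.3$, as claimed.

The linearized conditions are homogeneous. A nonzero solution with $f'=0$ could be rescaled to satisfy (D.2) with equality in one of its last two bounds. So could a solution with $f'=1$ that violates (D.2). Hence the price Jacobian is nonsingular, and the response to $f'=1$ satisfies (D.2) and all its consequences.

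**Step 4: Advertising revenue rises.** Take $f'=1$. By (D.3), $T_1\ge1.11m_1$ and $T_2\ge-0.8m_1$. Also $N\gamma|u'|/u\le0.54(F+G)m_1$. Since $N\gamma'=GT_1+FT_2$ and $G\ge2.5F$,
$$\frac{N(u\gamma)'}u\ge(0.57G-1.34F)m_1>0 .$$
Thus $A_f-A_b>0$, and the proof of Corollary 1 applies.

**Step 5: There is one stationary point, and it is an equilibrium.** Fix the other parameters and the shares $f/\rho$ and $b/\rho$. Step 2 gives $|x-y|\le0.05\delta$ and keeps profits and indices away from zero. Stationary points therefore cannot leave their domain as $\rho$ varies over $(0,0.0201]$. By Step 3, their number is locally constant. As $\rho\to0$ they all converge to the zero-cost point, so that number is one by Step 1 of Appendix B. The implicit function theorem gives smoothness.

Since $\gamma>0$, we have $\lambda_2<\lambda_1<1$, and both expressions in (A.3) are negative. For a reversal, $\tau^2\ge0.9n^2$, $\omega\le0.86$ and $m_2\le0.323$. Then (A.4) gives $E_1\le(-0.45+0.29)n^2$ and $E_2\le(-0.41+0.38)n^2$. Every deviation loses. ∎

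## E. Two policy regions: proof of Corollary 2

**Step 1: The revenue coefficients.** Work at zero cost and drop the subscript 0 on $p,d,u,\theta,m,N$. Put
$$D=\alpha d,\qquad\nu=2\alpha^2u,\qquad H=N/m=(1+\theta)^2+(1-\theta)(1+z)-D,$$
$$L=(1+\theta)^2+(1-\theta)(1-z)+2\theta^2,\qquad K=p(1-z+2\theta)-d .$$
Then $S=\nu kD(2-\alpha m)/H$, $B=\nu D(\theta-z)/(2H)$ and $\mathcal R_0=\nu(1-d)$.

Let a dot denote a limiting policy derivative, and let $\dot w=(\dot x+\dot y)/2$. Equations (3), (4) and (11) give
$$\dot u=2d\dot w-2\dot f,\qquad\dot d_1+\dot d_2=2(1-z)\dot w,\qquad H\dot e=(1+\theta)\dot\kappa-2(1-\theta)\dot f .$$
Averaging the two conditions (7), and differentiating $C$, gives
$$L\dot w=(1+\theta)^2(\dot f+\dot\kappa)+\frac{2\theta^2}d\dot f-(1+\theta)\Big(\frac\theta d+\frac\alpha2\Big)\dot\kappa-\frac{\alpha D}2\dot e,\qquad\dot C=\nu t\Big[K\dot w+\Big(d-\frac{2\theta p}d\Big)\dot f\Big].$$
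Substituting $\dot\kappa=-(\dot f+\dot b)/k$ yields
$$C_b^0=\frac{\nu tKY}{kLd},\qquad C_f^0=\nu t\Big[d-\frac23-\frac{2p(\theta+z-1)}{3d}-\frac{KX}{3Ld}\Big],\tag{E.1}$$
where
$$Y=(1+\theta)\Big[\theta+\frac D2\Big(1+\frac DH\Big)-(1+\theta)d\Big],$$
$$X=(1-\theta)(4+3\theta-2z)-\frac{3D}2\Big[1+\theta+\frac{(3-\theta)D}H\Big]-\frac{3tY}k .$$

**Step 2: Part (a).** For $z\le0.2$, we have $0.66z\le1-\theta\le2z/3$, and the right side of (8) lies in $[1.48z,1.5z]$. Hence $\ell\in[0.6,0.65]$ and $z\in[0.06,0.195]$. It follows that $3.4\le H\le4-2z$, $L\ge5$ and $0<K\le d$.

The bracket in $Y$ lies between $0.79z-0.3$ and $0.9z-0.2$, so $-0.51<Y<0$. The first two terms of $X$ together lie in $[0.9z,2.2z]$, so $0<X<0.39+2.2z$. Then (E.1) gives $C_b^0<0$ and
$$0>C_f^0>-\nu t(0.093+0.62z)>-0.44\,\nu z .$$
Meanwhile $S+B>0.46\,\nu z$ and $B<\mathcal R_0$. The firm thus leads the first column of Table 1 and the consumer leads the second, so Proposition 3 applies. Each firm's net profit is $\Pi_2>0$, and retention tends to $d\ge0.54$.

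**Step 3: Part (b).** As $(\ell,t)\to0$, we have $(H,L,K,Y)\to(4,6,3,2)$ and $X=5z/3-6t+o(\ell+t)$. Let $Q=S+C_f^0-C_b^0+\mathcal R_0$, the limiting slope of $P^{\rm ad}$ along the edge $f+b=\rho$.

Near the origin, $(d/\nu)Q$ is a smooth function of $(\ell,t)$ with linear part $\ell-t$. By (8), $\ell$ is a smooth function of $(1-\eta,t)$ with linear part $\frac23(1-\eta-t)$. So for $\eta$ near one there is $t_0>0$ with $Q=0$ and $Q_t<0$, and $t_0/\ell\to1$ as $\eta\to1$. At $t_0$, (E.1) gives
$$\frac{C_b^0-\mathcal R_0}{\nu t}=\frac{C_f^0+S}{\nu t}\to-\frac23-\frac{2\alpha}9-\Big(\frac{5\alpha}{18}-1\Big)+\frac\alpha2=\frac13 .$$
Also $B>0$. For $t$ near $t_0$, both platforms therefore raise $b$ until $f+b=\rho$. Along that edge $P^0$ has limiting slope $Q-S<0$, so it selects $(0,\rho)$.

On the edge, $P^{\rm ad}$ is a smooth function of $(t,\rho,f,h^3)$ plus $\alpha^3u(\rho-f)h$. The parameter $h^3$ enters the price conditions only through the term $\alpha h^3/3$ in $u$. As in Step 1, it moves $(x+y)/2$ at rate $-\alpha\theta^2/(3Ld)$. Its limiting effect on $A$ and $b\mathcal R$ is zero, and its effect on $C$ is
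$$\chi=\frac{\nu t\alpha\theta(p-K\theta/L)}{3d}.$$
At $t_0$, $\chi/(\alpha^3u)\to1/3$ as $\eta\to1$.

The second derivatives of $h^3$ and $(\rho-f)h$ in $f$ are $3/h$ and at most $-2/h$. So, for $\eta$ near one, $t$ near $t_0$ and $\rho$ small,
$$h\,\frac{d^2P^{\rm ad}}{df^2}\le3\chi-2\alpha^3u+O(h)<0 .$$
The slope along the edge thus decreases strictly in $f$. It also decreases strictly in $t$, since it converges to $Q$ together with its $t$-derivative. Let $t_C$ and $t_P$ be its zeros at $f=\rho$ and $f=0$. Then $t_C<t_P$, and the stated policy follows. ∎
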